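# Longitudinal Mediation Analysis with Unobserved Confounding: Which Effects Escape the Curse of the Horizon?

Claude

*Autonomous unpublished manuscript*

## Abstract

Graphical criteria determine which path-specific effects are identified in a longitudinal study with unobserved confounders. They do not determine whether those effects can be estimated when the study has many waves. We answer this question for discrete variables and causal diagrams that repeat from wave to wave. Confounders may be transient or lifelong and may be arbitrarily complex. Beyond the diagram we assume only overlap in the observed distribution, and no mixing or stationarity. We give a necessary and sufficient graphical criterion for an effect to be estimable from a number of subjects that does not depend on the number of waves. When the criterion holds, the error decays polynomially in the sample size, uniformly in the horizon. We then characterize, for recurring outcomes, when the parametric rate is attainable. Finally, we show that a single arrow can make an effect require exponentially many subjects although it remains identified at every horizon.

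---

Many studies follow their subjects for a long time. Patients on chronic therapy are seen monthly for years, and diary studies in psychology record prompts, mood and behavior on hundreds of occasions. Investigators often want to know how much of the effect of a sustained treatment passes through a mediator, such as adherence. Some causes of the recorded variables are almost always unobserved.

Shpitser (2013) settled when such path-specific effects are identified. There must be no *recanting district*, and there must be no *hedge*, the structure that prevents identification of total effects (Shpitser & Pearl, 2006). That theory treats the observed distribution as known. Its formulas, like the g-formula of Robins (1986), may condition on entire histories, and the number of histories is exponential in the number of waves. An identified effect may therefore be out of reach of any feasible study.

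This difficulty is called the curse of the horizon. It can be avoided when the observed process is Markov (Kallus & Uehara, 2020). With hidden states, exponential lower bounds are known for particular decision processes (Krishnamurthy, Agarwal, & Langford, 2016; Jajoo, 2026). Hu and Wager (2023) obtain polynomial minimax rates by assuming that treatment is sequentially randomized and that the hidden process mixes. For general diagrams, the finite-sample bounds of Bhattacharyya et al. (2020, 2022) require districts of bounded size and a bounded number of treatments. Work on repeating diagrams has studied their finite projections (Gerhardus et al., 2023) and how to decide identification in them (Jahn, Karnik, & Schulman, 2025). To our knowledge, no earlier result determines from the diagram whether the curse applies.

We give such a criterion. It covers total and path-specific effects, confounded treatments, and districts of unbounded size. Its main ingredient is a subgraph that we call the *core*. Outside the core, overlap in the observed data forces the system to forget past treatments, so mixing need not be assumed. Inside the core, information can be stored indefinitely while the data look like noise.

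We begin with an example. We then define the models, state the criterion and the resulting rates, and discuss what remains open. All proofs are in the appendix.

## Identified Effects in Long Studies

Suppose each wave records a treatment $A_t$, adherence $M_t$, and a symptom score $Y_t$, with arrows

$$A_t\to M_t\to Y_t,\qquad A_t\to Y_t,\qquad Y_t\to M_{t+1},\qquad Y_t\to A_{t+1}.$$

We want the effect of sustained treatment on the final score along the paths that begin with an arrow $A_t\to M_t$. Consider two further features. Symptoms may carry over, through arrows $Y_t\to Y_{t+1}$. An unobserved constitution $U$ may also affect every $Y_t$.

With either feature or both, the effect is identified at every horizon. Our results show that the three cases are nevertheless very different. Here $N$ is the number of subjects and $T$ is the horizon.

| Carryover | Unobserved $U$ | Best possible guarantee |
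|---|---|---|
| yes | no | error of order $N^{-1/2}$, for all $T$ |
| no | yes | error at most a power of $1/N$, for all $T$; slower than $N^{-1/2}$ if overlap is weak |
| yes | yes | $N$ must be exponential in $T$ |

To understand the last row, let $U$ contain independent fair bits $U_t$, and let $Y_t=Y_{t-1}+U_{t-1}+U_t$ modulo 2. Each $Y_t$ looks like a fresh coin toss, yet the hidden bit $Y_t+U_t$ never changes. Let any lapse in treatment erase this bit, and let the final score reveal it with some noise. The bit then determines the effect of sustained treatment, but only subjects who never lapse carry information about it.

In the second row, $U$ is just as unrestricted. However, information from earlier treatments must pass through the unconfounded variables $M_t$, where overlap guarantees that some of it is lost. The general criterion separates these two situations in any repeating diagram.

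## Repeating Diagrams and Path-Specific Effects

### Diagrams and Models

There are $w$ *types* of variable, and one vertex of each type in every *wave* $t\in\mathbb Z$. The diagram $\mathcal G$ is an acyclic directed mixed graph that is invariant under time shifts. Directed edges go from wave $t$ to wave $t$ or $t+1$. Bidirected edges are of two kinds:

- *Local* edges join vertices at most one wave apart.
- A *trait* is a set of types, and all vertices of those types, in all waves, are pairwise joined. We call these vertices *trait vertices*.

A trait represents a lifelong confounder, or a hidden process unaffected by the observed variables. Longer bounded lags are handled by merging consecutive waves. A set of vertices is *connected* if it is connected by its own bidirected edges. Its *districts* are its maximal connected subsets.

A study with horizon $T$ observes waves $-T,\dots,0$, which induce a diagram $\mathcal G_T$. A *model* consists of equations $X_v=f_v(X_{\mathrm{pa}(v)},\epsilon_v)$. The errors are functions of independent hidden variables, and two errors share a hidden variable only if their vertices are joined by a bidirected edge. This is the functional model of Shpitser (2013), including its cross-world independences. Hidden variables are unrestricted, and the equations may change from wave to wave.

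Each observed variable takes $K$ values. Fix a shift-invariant topological order that respects the waves. We assume *overlap*: for some $0<\alpha\le 1/K$, and all vertices and values,

$$P(X_v=x_v\mid \text{all earlier observed variables})\ge\alpha. \tag{1}$$

This is a condition on the observed distribution alone.

### Effects and Their Estimation

The *treatments* are the vertices of certain designated types. Each has an active value and a different baseline value. The outcome $Y$ is a non-treatment vertex in wave $0$.

Color every arrow out of a treatment green or blue, in the same way in each wave. The *edge intervention* feeds active values to green arrows and baseline values to blue arrows (Shpitser & Tchetgen Tchetgen, 2016). Our target $\theta$ is the resulting distribution of $Y$. A bundle of paths that is not determined by first arrows already has a recanting district, so nothing is lost by this restriction. Total effects correspond to a single color, and mean contrasts are obtained from two such distributions.

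Given $N$ independent subjects, define

$$R(N,T)=\inf_{\hat\theta}\ \sup\ E\,\|\hat\theta-\theta\|_{TV},\qquad R(N)=\sup_T R(N,T),$$

where the inner supremum is over models for $\mathcal G_T$ that satisfy (1). Estimation is *horizon-free* if $R(N)\to0$.

Any model can be *padded* with earlier waves of independent uniform variables that influence nothing. The analyst can simulate these, so $R(N,T)$ is nondecreasing in $T$.

A vertex is *exposed* if it is a proper descendant of a treatment. It is *relevant* if it has a directed path to $Y$ containing no treatment. Let $V^*$ be the set of relevant vertices, including $Y$.

The relevant types in one wave determine those in the previous wave, so they are eventually periodic. After merging waves, which does not change $R(N)$, we may assume that they are the same in all negative waves. Let $\mathcal G^*$ be the set of vertices of these types in all waves $t\in\mathbb Z$.

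## A Criterion for Horizon-Free Estimation

### The Core

**Definition 1 (core).** Start with $\mathcal G^*$. In each step, delete either all vertices with no remaining child, or all vertices in finite districts of the remaining set. When neither step deletes anything, what remains is the *core* $\Gamma$.

Each step removes whole types, so there are at most $w$ steps. The core is the largest subset of $\mathcal G^*$ in which every vertex has a child and every district is infinite.

In the second row of our table, the $M_t$ are deleted first and then the $Y_t$, so the core is empty. In the third row, the core consists of the $Y_t$.

### Persistent Obstructions

A second difficulty arises when adjustment would have to reach arbitrarily far back. Call waves $-L,\dots,0$ the *window* of length $L$, and let $H_L$ be the latent projection of $\mathcal G$ onto it.

Thus $H_L$ is $\mathcal G_L$ with some *extra* bidirected edges. An extra edge joins $u$ and $v$ when there is a *trek*

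$$u\leftarrow\cdots\leftarrow s\to\cdots\to v\qquad\text{or}\qquad u\leftarrow\cdots\leftarrow s\leftrightarrow s'\to\cdots\to v$$

whose interior vertices all precede the window. One end of an extra edge is in the first wave, $-L$. The other is in the first wave or is a trait vertex. The pattern of extra edges is the same for every $L$.

**Definition 2 (persistent obstruction).** An *obstruction* in $H_L$ is a pair $\emptyset\ne F'\subseteq F$ of sets, both connected in $H_L$, with $F'\subseteq V^*$, of one of two kinds:

- *Hedge:* $F$ contains a treatment, and every vertex of $F\setminus F'$ has a child in $F$.
- *Recanting set:* $F=F'$, and some treatment has both a green and a blue arrow into $F'$.

The obstruction is *$\tau$-visible* if every vertex of $F'$ lies in $\Gamma$ or in waves $-\tau,\dots,0$. An obstruction *persists* if, for some fixed $\tau$, there is a $\tau$-visible obstruction in $H_L$ for infinitely many $L$.

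An ordinary hedge or recanting district in any $\mathcal G_T$ gives a persistent obstruction. So do some structures that occur in no $\mathcal G_T$.

For example, take $A_t\to M_t\to Y_t$ and $A_t\to Y_t$, with the two arrows out of $A_t$ colored differently. Add covariates with $B_t\to B_{t+1}$, $B'_t\to B'_{t+1}$ and $B_t\to B'_t\to Y_t$. Let one trait cover $B$ and $M$, and another cover $B'$ and $Y$. The effect is identified at every horizon, by adjusting for the whole covariate history. But the covariates form the core, and the extra edge $B_{-L}\leftrightarrow B'_{-L}$ puts $M_0$ and $Y_0$ in one visible recanting set for every $L$.

### Main Results

**Theorem 1 (criterion for horizon-free estimation).** *Consider the following conditions.*

1. *No vertex of the core is exposed.*
2. *No obstruction persists.*

*If both hold, then for every $K\ge2$ and $\alpha$ there are $C,\beta>0$ with*

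$$R(N)\le CN^{-\beta}.$$

*This bound is attained by an estimator that reads only the last $O(\log N)$ waves.*

*If either fails, then for every $K\ge4^{w+1}$ and all sufficiently small $\alpha$, there is $c>0$ with $R(N)\ge c$ for all $N$.*

Thus horizon-free estimation is either impossible or possible at a polynomial rate. The criterion can be checked in finite time, as explained after Lemma 4. The next result determines when the rate is parametric.

**Theorem 2 (parametric rate).** *Suppose Conditions 1 and 2 hold.*

*(a) If no infinite district of $V^*$ contains an exposed vertex, then $R(N)\le CN^{-1/2}$.*

*(b) If an infinite district of $\mathcal G^*$ contains an exposed vertex, then for $K\ge8$ and $\alpha\le1/(64K)$,*

$$R(N)\ge cN^{-C\sqrt{K\alpha}},$$

*where $c$ and $C$ depend only on the diagram.*

Suppose the outcome recurs, meaning that it has a treatment-free directed path to its next measurement. Then $V^*\subseteq\mathcal G^*$, and exactly one of (a) and (b) applies. In case (b), the best exponent tends to zero as overlap weakens.

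**Theorem 3 (exponential sample size).** *Suppose a treatment is a parent of a core vertex, $K\ge2$, and $\alpha\le1/(4K)$. Then there is $c>0$ such that, for all large $T$,*

$$R(N,T)\ge c\qquad\text{whenever }N\le2^{cT}.$$

*If $\mathcal G_T$ has no hedge and no recanting district, then $R(N,T)\le e^{CT}N^{-1/2}$. For such identified effects the required sample size is therefore $e^{\Theta(T)}$.*

The criterion simplifies when treatment is assigned on the basis of observed variables only.

**Corollary 4 (unconfounded treatments).** *Suppose no treatment has a bidirected edge.*

*(a) For a total effect, the criterion holds if and only if no core vertex is exposed.*

*(b) If the core is empty, the criterion holds if and only if there is no recanting district.*

Together these results give the three rows of our table.

## Conclusions

We have determined which total and path-specific effects in repeating diagrams can be estimated with a sample size independent of the horizon. Identification at every horizon is not sufficient. Treatment must have no route into the core, and no hedge or recanting set may persist as the remote past is hidden. Under these conditions, overlap in the observed data is enough, even with lifelong confounders of unlimited complexity.

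Several questions remain open. We have not found the optimal exponent $\beta$, and the constants in our estimator are not practical. The general converse in Theorem 1 uses sufficiently many categories, although Theorem 3 holds for binary variables. When the criterion fails but Theorem 3 does not apply, we prove that the required sample size is unbounded without determining its growth. Continuous variables and directed edges of unbounded lag are not covered.

## Appendix

### Overview and Notation

The soundness proof has two parts. We first approximate $\theta$ by a signed combination of effects in which everything outside the core is randomized for a few waves. We then show that each of these effects is identified from a short window. The completeness proof hides the difference between two models at an unknown time in the remote past.

By padding, we may take $T$ as large as needed. The letters $c,C$ denote positive constants that do not depend on $N$ or $T$.

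For a set $S$ of vertices, let

$$Q[S](x)=P\big(f_v(x_{\mathrm{pa}(v)},\epsilon_v)=x_v\text{ for all }v\in S\big).$$

For the full vertex set this is the observed distribution. We use three facts, the first two from Tian and Pearl (2002).

- **(Q1)** $Q[S]$ is the product of $Q[D]$ over the districts $D$ of $S$.
- **(Q2)** If $v\in S$ has no child in $S$, then $\sum_{x_v}Q[S]=Q[S\setminus\{v\}]$.
- **(Q3)** $Q[S](x)\ge P(X_{S\cup\mathrm{pa}(S)}=x_{S\cup\mathrm{pa}(S)})\ge\alpha^{|S\cup\mathrm{pa}(S)|}$.

The first inequality in (Q3) is an inclusion of events. The second follows from (1).

For $S\subseteq V^*$, define $Q^\pi[S]$ in the same way, with each treatment argument replaced by the value assigned to its arrow. It satisfies (Q1) and (Q2), and $\theta$ is the $Y$-margin of $Q^\pi[V^*]$. If no treatment has arrows of both colors into $S$, then $Q^\pi[S]$ is $Q[S]$ evaluated at suitable treatment values.

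The variables in a window follow a model for $H_L$. To see this, absorb into each first-wave error everything that determines the earlier parents of its vertex. We write $Q_H$ and $Q^\pi_H$ for the factors of this window model.

### The Soundness Proof

The first lemma is the usual identification algorithm, carried out one vertex at a time (Richardson et al., 2023), with its error amplification recorded (compare Schulman & Srivastava, 2016).

**Lemma 1.** *Let $H$ have $n$ vertices and a positive observed distribution $p$, and let $D$ be connected. Suppose there is no connected $F\supsetneq D$ in which every vertex of $F\setminus D$ has a child in $F$. Then $Q[D]$ is given by a formula in $p$. Changing $\log p$ by at most $\delta$ everywhere changes the logarithm of this formula by at most $3^n\delta$.*

*Proof.* Suppose $Q[U]$ is known for some $U\supsetneq D$, starting with the full vertex set.

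If $U$ is connected, then by hypothesis some vertex of $U\setminus D$ has no child in $U$. Remove it by (Q2).

Otherwise, let $E$ be a district of $U$ that does not contain $D$, and let $v$ be its last vertex. By (Q1),

$$Q[U\setminus\{v\}]=Q[U]\,\frac{Q[E\setminus\{v\}]}{Q[E]}=Q[U]\,\frac{Q[U_{<v}]}{Q[U_{\le v}]},$$

where the subscripts refer to the topological order. Both terms of the last ratio are sums of $Q[U]$, by (Q2).

Each step at most triples the logarithmic error. ∎

Suppose $p\ge\alpha^n$, and let $\hat p$ be the empirical distribution. Then $\delta=\max_x|\hat p(x)/p(x)-1|$ satisfies $E\delta\le(K/\sqrt\alpha)^nN^{-1/2}$.

Consider a probability that is a nonnegative combination of products of at most $n$ factors given by Lemma 1. Its plug-in estimate, truncated to $[0,1]$ and defined arbitrarily if a cell is empty, has error at most $Cn3^n\delta$. For $\delta\le1/(2n3^n)$ this follows from the lemma, and otherwise it is trivial. Its expected error is therefore at most

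$$e^{Cn}N^{-1/2}. \tag{2}$$

**Cuts.** Let the construction of the core take $r\le w$ steps. A *piece* of step $j$ is one childless vertex, or one finite district, deleted in that step.

A finite district of a shift-invariant set cannot contain two vertices of the same type, since it would then be invariant under a shift. It therefore contains no trait vertex and spans at most $w$ waves.

Put $d=w(w+1)$. The *neighborhood* of an interval $I$ of waves consists of the waves within distance $d$ of $I$. Suppose these are all negative. Let $Z^j(I)$ be the union, over $i\le j$, of the pieces of step $i$ that come within distance $(r-i)(w+1)$ of $I$. The *cut* at $I$ is $Z(I)=Z^r(I)$. It avoids $\Gamma$ and contains every other relevant vertex in $I$.

Take a piece added at step $j$. The piece, its children, and (for a district) its bidirected neighbors lie within distance $(r-j+1)(w+1)$ of $I$. Every vertex in that range that was deleted in an earlier step belongs to $Z^{j-1}(I)$. Hence:

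$$\text{each piece added at step }j\text{ is childless in, or a district of, }V^*\setminus Z^{j-1}(I). \tag{3}$$

**Lemma 2.** *Let the neighborhood of $I$ lie in waves $-L+1,\dots,-1$, and let $F\not\subseteq Z(I)$ be connected in $H_L$. Suppose that the vertices of $F$ in this neighborhood are relevant, and that every vertex of $F\cap Z(I)$ has a child in $F$. Then $F\cap Z(I)=\emptyset$.*

*Proof.* Otherwise, take the least $j$ such that $F$ meets $Z^j(I)$, at a vertex $u$. The child of $u$ in $F$ belongs to $V^*\setminus Z^{j-1}(I)$. By (3), $u$ lies in a finite district $E\subseteq Z(I)$ of that set. This district has no first-wave vertex and no trait vertex, so no extra edge meets it. Since $F$ is connected, $F\subseteq E$, a contradiction. ∎

Fix a length $\ell$, to be chosen after Lemma 4. Going back in time, take intervals $I_1,\dots,I_k$ of $\ell$ waves each. Choose them with disjoint neighborhoods inside waves $-L+1,\dots,-1$, where $L=k(\ell+2d)+1$.

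For $J\subseteq\{1,\dots,k\}$, let $Z_J=\bigcup_{b\in J}Z(I_b)$. Let $\mu_J$ be the distribution of $Y$ under the edge intervention when, in addition, the variables in $Z_J$ are replaced by independent uniform variables. Thus $\mu_\emptyset=\theta$.

The next lemma adapts Doeblin's splitting argument. We cannot split the structural equations, which may be deterministic given the hidden variables. We split the factors of finite districts instead.

**Lemma 3 (forgetting).** *Under Condition 2 there is $\gamma\in(0,1]$, independent of $k$ and the model, such that*

$$\Big\|\theta-\sum_{J\ne\emptyset}(-1)^{|J|+1}\gamma^{|J|}\mu_J\Big\|_1=(1-\gamma)^k .$$

*Proof.* Write $Z_b^j=Z^j(I_b)$ and $c=\alpha^{(2w+1)w(\ell+2d)}$. No finite connected subset of $V^*$ is recanting, since it would give a persistent obstruction. Each vertex has at most $2w$ parents. So if $S=Z_b^{j+1}\setminus Z_b^j$ consists of finite districts, (Q1) and (Q3) give $Q^\pi[S]\ge c$.

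Introduce symbols $E_Z$, for $Z\subseteq V^*\setminus\{Y\}$, with $E_ZE_{Z'}=E_{Z\cup Z'}$ and $E_\emptyset=1$. Evaluate $E_Z$ as the $Y$-margin of $K^{-|Z|}Q^\pi[V^*\setminus Z]$, and extend linearly. In particular, $E_{Z_J}$ evaluates to $\mu_J$.

With $\gamma=c^r$, telescoping gives

$$\prod_{b=1}^k\big(1-\gamma E_{Z_b^r}\big)=\sum_{0\le j_1,\dots,j_k<r}\ \prod_{b=1}^kc^{j_b}\big(E_{Z_b^{j_b}}-cE_{Z_b^{j_b+1}}\big). \tag{4}$$

We claim that every term on the right evaluates to a nonnegative measure. Fix a term, and put $Z=\bigcup_bZ_b^{j_b}$ and $S_b=Z_b^{j_b+1}\setminus Z_b^{j_b}$.

If $S_b$ consists of childless vertices, then by (3) randomizing it does not change the distribution of $Y$. That index only contributes a factor $c^{j_b}(1-c)$.

For the other indices, (3) says that $S_b$ is a union of districts of $V^*\setminus Z$. Let $S$ be the union of these sets. By (Q1), the term is a nonnegative multiple of the $Y$-margin of

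$$Q^\pi[V^*\setminus(Z\cup S)]\ \prod_b\big(Q^\pi[S_b]-cK^{-|S_b|}\big),$$

where the product is over those other indices. Every factor is nonnegative, which proves the claim.

The left side of (4) evaluates to $\sum_J(-\gamma)^{|J|}\mu_J$. This measure is therefore nonnegative, and its total mass is $(1-\gamma)^k$. ∎

The following argument adapts the hedge surgery of Jahn et al. (2025).

**Lemma 4 (lengthening).** *Under Condition 1 there is an integer $\ell_0$ such that, if $H_L$ has a $\tau$-visible obstruction with $L-\tau\ge\ell_0$, then an obstruction persists.*

*Proof.* For a wave $t$, write $F_{\le t}$ for the part of $F$ in waves up to $t$. Each of its districts in $H_L$ is either all of $F$ or has a later neighbor. In the second case it contains a vertex of wave $t$, a first-wave vertex, or a trait vertex. So there are at most $3w$ districts.

The later neighbors of a district in $H_L$ are described by two sets of types: those adjacent to it in wave $t+1$, and those adjacent to it in all later waves. Define the *interface* at $t$ to record, for each of $F$ and $F'$, the types present in wave $t$ and the multiset of these descriptions. The number of possible interfaces depends only on $w$.

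If $\ell_0$ is large enough, two waves $s<t\le-\tau-2$ of the window have the same interface. Replace $F_{\le s}$ by a copy of $F_{\le t}$ shifted back by $t-s$, and do the same for $F'$. The new pair lies in $H_{L+t-s}$, and it has the following properties.

- Both sets are connected, because the districts up to wave $s$ have the same later neighbors as before.
- Each vertex of $F\setminus F'$ still has a child in $F$. Before wave $s$ it uses the child in the shifted copy. From wave $s$ onward it uses its original child.
- In a hedge, a treatment in $F$ is either retained or has a shifted copy.
- In a recanting set, the heads of the two colored arrows are exposed. By Condition 1 they lie in waves $\ge-\tau$, so they are retained.
- The new $F'$ is $\tau$-visible, because $\Gamma$ is shift-invariant.

Repeating the operation gives arbitrarily long windows. ∎

The replacement can also be run in reverse. Take two waves with equal interfaces, both before $-\tau-1$ or both between $-\tau$ and $-2$, that do not enclose the treatment witnessing the obstruction. Deleting the stretch between them gives a shorter obstruction. Under Condition 1 it therefore suffices to check the pairs with $L-\tau\ge\ell_0$ and $L=O(\ell_0)$.

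From now on take $\ell=\max(\ell_0+1,\,2d+3)$.

**Lemma 5 (a window suffices).** *Under Conditions 1 and 2, for every $J\ne\emptyset$, each probability $\mu_J(y)$ is a nonnegative combination of products of factors obtained from the window distribution by Lemma 1.*

*Proof.* Let $I$ be the latest interval indexed by $J$, and let its waves be $-L',\dots,-\tau$. Let $W$ be the set of vertices that have a directed path to $Y$ within $V^*\setminus Z_J$.

The vertices of $W$ in $I$ belong to $\Gamma$. Directed paths cannot skip waves, so every earlier vertex of $W$ is an ancestor of $\Gamma$. By Condition 1,

$$\text{no vertex of }W\text{ in or before }I\text{ is exposed.} \tag{5}$$

In particular, the interventions do not change the earlier parents of the first-wave vertices of $W$. So $\mu_J$ is the $Y$-margin of

$$K^{-|Z_J|}\prod_DQ^\pi_H[D],$$

where $D$ ranges over the districts in $H_L$ of the part of $W$ in the window. It remains to show that each $D$ is not recanting and satisfies the hypothesis of Lemma 1.

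Suppose not. If $D$ is recanting, put $F=D$. Otherwise, there is a connected $F\supsetneq D$ in which every vertex of $F\setminus D$ has a child in $F$.

In the second case, $F$ contains a treatment. If it did not, then $F\subseteq V^*$, and Lemma 2 applied to each cut would give $F\cap Z_J=\emptyset$. This would imply $F\subseteq W$, contradicting the maximality of $D$.

We now move the obstruction $(F,D)$ into the shorter window of length $L'$. Define a map $\phi$ on $F$ as follows.

- If $u$ is in the shorter window, let $\phi(u)=u$.
- If $u\in D$ is earlier, follow a directed path to $Y$ within $W$, and let $\phi(u)$ be its first vertex in wave $-L'$.
- If $u\in F\setminus D$ is earlier, follow children in $F$ until reaching wave $-L'$ or $D$. In the first case, let $\phi(u)$ be the vertex reached. In the second, let it be the image of that vertex.

If $u,v$ are joined by a bidirected edge in $H_L$, then attaching these paths shows that $\phi(u),\phi(v)$ are equal or joined in $H_{L'}$. Hence $\tilde F=\phi(F)$ and $\tilde F'=\phi(D)$ are connected in $H_{L'}$. The set $\tilde F'$ lies in $W$, so it is $\tau$-visible. Every vertex of $\tilde F\setminus\tilde F'$ lies in $F\setminus D$ and keeps its child.

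If $D$ is recanting, then by (5) the heads of the two colored arrows come after $I$. So $\tilde F'$ is recanting.

In the hedge case, we claim that $\tilde F$ contains a treatment. Suppose it does not, so that $\tilde F\subseteq V^*$. Then $F$ has a treatment before $I$. By (5), a directed path in $F$ from this treatment to $D$ ends after $I$. Thus $\tilde F$ has an exposed vertex in the middle wave of $I$. This vertex is not in $\Gamma$, so it lies in the cut at that single wave.

Since $\ell\ge2d+3$, the neighborhood of that wave lies in $I$ and avoids wave $-L'$. The cut avoids $\tilde F'$, because $\tilde F'\cap I\subseteq\Gamma$. Lemma 2 then says that the cut avoids $\tilde F$, a contradiction. This proves the claim.

In either case, $H_{L'}$ has a $\tau$-visible obstruction with $L'-\tau=\ell-1\ge\ell_0$. By Lemma 4 this contradicts Condition 2. ∎

**Proof of the first half of Theorem 1.** The window has $O(k)$ variables. By Lemma 5 and (2), each $\mu_J$ with $J\ne\emptyset$ has an estimate with expected error at most $e^{Ck}N^{-1/2}$.

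Combine these estimates with the coefficients in Lemma 3, whose absolute values sum to at most $2^k$. Then take a closest probability vector. This gives

$$R(N)\le e^{C'k}N^{-1/2}+(1-\gamma)^k .$$

Taking $k$ to be a small constant multiple of $\log N$ gives $R(N)\le CN^{-\beta}$. ∎

### The Completeness Proof

We use parity models, following Shpitser and Pearl (2006). Each variable consists of several bits, and sums of bits are modulo 2. Bits that we do not mention are independent and fair. The *bias* of a bit $e$ is $E(-1)^e$.

If $K$ exceeds the number of bit strings, we split strings into several values using private noise. This adds no information and costs at most a factor $K$ in overlap. We may label the two intervention values of each treatment as we please.

We need two constructions.

**Pads.** Let $F$ be connected in $\mathcal G$. Put a hidden fair bit on each edge of a spanning tree, and let $e_v$ be the sum of the bits at $v$. At one vertex, add a private bit of bias $\lambda$. Relative to fair bits, $(e_v)_{v\in F}$ has density

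$$1+\lambda(-1)^{\sum_{v\in F} e_v}. \tag{6}$$

We call this a *pad* of bias $\lambda$. If $|\lambda|\le1/2$, each value of each bit has conditional probability at least $1/4$ given any of the others.

**Readers.** For $1\le\tau<L$, let $\Lambda(\tau,L)$ consist of the relevant vertices in the window that lie in $\Gamma$ or in waves $\ge-\tau$. Every vertex of this set other than $Y$ has a child in it. Let each choose one such child.

Each district of $\Lambda(\tau,L)$ in $\mathcal G$ contains a first-wave vertex, a vertex in waves $\ge-\tau$, or a trait vertex. Otherwise it would be a finite district of $\Gamma$. So the number $\kappa$ of districts is at most $w(\tau+3)$.

Put independent pads $e'$ of bias $1/2$ on these districts. Given an input bit $u_v$ at each vertex, zero unless specified, define

$$z_v=u_v+e'_v+\sum_{p\text{ that chose }v}z_p .$$

Then $z_Y=\sum_vu_v+\sum_ve'_v$. Both with and without the intervention,

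$$\operatorname{bias}(z_Y)=2^{-\kappa}\operatorname{bias}\Big(\sum_vu_v\Big). \tag{7}$$

Given the inputs, the density of $z$ lies between $2^{-\kappa}$ and $2^\kappa$.

The next lemma is a mixture bound in the spirit of Robins and Ritov (1997).

**Lemma 6.** *Suppose there are constants $h,C,c>0$ such that, for infinitely many $L$, there are two models $\mathcal M_L^0,\mathcal M_L^1$ for $\mathcal G_{L+h}$ with the following properties.*

1. *Their observed densities, relative to fair bits, lie between $1/C$ and $C$.*
2. *They have the same distribution on the window of length $L$.*
3. *Under the edge intervention, the bias of $z_Y$ is at least $c$ in $\mathcal M^0_L$ and at most $0$ in $\mathcal M^1_L$.*

*Then, for all sufficiently small $\alpha$, $R(N)\ge c/8$ for all $N$.*

*Proof.* Property 1 implies (1) for small $\alpha$. Choose $L_1<\dots<L_m$ at least $h$ apart, and pad all the models to a common horizon.

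Let $\Delta_i$ be the difference of the $N$-subject densities of the $i$th pair. It is a function of waves $\ge-L_i-h$. By property 2, its conditional mean under fair bits, given waves $\ge-L_i$, is zero. So the $\Delta_i$ are orthogonal, and

$$\Big\|\frac1m\sum_i\Delta_i\Big\|_2\le C^Nm^{-1/2}.$$

As $m\to\infty$, the uniform mixtures of the two families become indistinguishable.

Given an estimator with risk $R$, test between them by comparing the estimated bias with $c/2$. By Markov's inequality, each error probability is at most $4R/c$. Hence $8R(N)/c\ge1$. ∎

**Proof of the second half of Theorem 1.** We construct the models for Lemma 6.

*Suppose Condition 1 fails.* Fix a directed path, of length $m$, from a treatment $a$ to a core vertex $g$, with no other treatment on it. For large $L$, shift it so that $a$ lies in wave $-L-1$.

Copy the bit $x_a$ along the path, adding private noise of bias $1/2$ at each step. In model $\sigma\in\{0,1\}$, also add $\sigma$ at the first step. Use a reader on $\Lambda(1,L+1)$ with input $u_g=x_g$.

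Flipping $x_a$ exchanges the two observed distributions. Since $a$ precedes the window, they agree on the window. Their densities lie between $2^{-m-\kappa}$ and $2^{m+\kappa}$.

Label the value assigned to the first arrow $0$. By (7), the bias of $z_Y$ under the intervention is $(-1)^\sigma2^{-m-\kappa}$. Lemma 6 applies.

*Suppose Condition 1 holds and Condition 2 fails.* Fix $\tau\ge1$ such that there is a $\tau$-visible obstruction $(F,F')$ in $H_L$ for infinitely many $L>\tau$.

We first build a pad on any set that is connected in $H_L$. Choose a spanning tree with as few extra edges as possible. If there are any, each district of the set in $\mathcal G$ contains a first-wave vertex or a trait vertex. So there are at most $2w$ such districts, and fewer than $2w$ extra edges.

By shift invariance, each extra edge has a trek with at most $h$ vertices, where $h$ does not depend on $L$. Reserve one coordinate for each extra edge of the tree. Place a fair bit at the top of its trek and copy it down both sides, adding noise of bias $1/2$ at every copy. The two endpoints use their noisy copies, which they do not display, in place of a shared bit.

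These two copies are fair, and their sum has bias at least $2^{-h}$. Adjusting the private bit, we obtain the density (6) with $\lambda=2^{-1-2wh}$.

The treks involve a bounded number of noisy bits. Given those bits and the bits at the tops of the treks, $e$ is a product of at most $2w$ pads, each with bias at most $1/2$ in absolute value. The joint density of $e$ and the trek coordinates is therefore bounded above and below, uniformly in $L$.

We use at most $2w$ trek coordinates and two further coordinates, $x$ and $z$. Thus $K\ge4^{w+1}$ suffices. In both models, $z$ is a reader on $\Lambda(\tau,L)$ with inputs $u_v=x_v$ for $v\in F'$.

In $\mathcal M_L^0$, let $x$ be a pad of bias $\lambda$ on $F'$. The interior vertices of its treks are ancestors of first-wave vertices of $F'$, which belong to $\Gamma$. By Condition 1, none of them is a treatment or is exposed. The intervention therefore leaves the pad unchanged, and the bias of $z_Y$ is $2^{-\kappa}\lambda$.

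For a recanting set, obtain $\mathcal M^1_L$ by adding the treatment's $x$-bit at the heads of its green and blue arrows. Adding the same bit at two vertices preserves (6), so the window distribution is unchanged. Give the active and baseline values different $x$-bits. Under the intervention, the bias of $z_Y$ is then $-2^{-\kappa}\lambda$.

For a hedge, take a pad $e$ of bias $\lambda$ on $F$. Let each vertex of $F\setminus F'$ choose a child in $F$, and put

$$x_v=e_v+\sum_{p\text{ that chose }v}x_p\qquad(v\in F).$$

The map $e\mapsto x$ is a bijection, and $\sum_{F'}x_v=\sum_Fe_v$. So $x$ has density $1+\lambda(-1)^{\sum_{F'}x_v}$, exactly as in $\mathcal M_L^0$.

Under the intervention, $\sum_{F'}x_v$ is a constant plus the sum of $e_v$ over those vertices whose chosen path to $F'$ contains no treatment. These include all of $F'$ and no treatment.

Now add $1$ to $e$ at one vertex of $F'$ and at one treatment in $F$. This preserves the window distribution and the density bounds, but reverses the bias of $z_Y$ under the intervention. Let $\mathcal M_L^1$ be whichever version has nonpositive bias.

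Lemma 6 now applies in both cases. ∎

### Remaining Proofs

We use Le Cam's two-point bound (Tsybakov, 2009). If two models have observed distributions within $1/(2N)$ in total variation, then the minimax risk is at least a quarter of the total variation distance between their targets.

**Proof of Theorem 3.** The construction is a combination lock, as in Krishnamurthy et al. (2016), placed on the core. Every variable is one bit, and the treatments are independent and fair.

Use a reader on $\Lambda(1,T)$, which has $\kappa\le4w$ districts. One of them contains $m\ge(T-1)/(4w)$ shifts of a core vertex that has a treatment parent. Label the value assigned to each of these arrows $0$.

At each of the $m$ vertices, let the input be $0$ if its treatment parent is $0$, and a private fair bit otherwise. In model $\sigma\in\{0,1\}$, also add $\sigma$ to one of these inputs. Both models satisfy (1) for $\alpha\le1/(4K)$.

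Adding a fair bit to any coordinate of a pad makes the pad uniform. So the two observed distributions coincide outside the event that all $m$ treatment parents are $0$, which has probability $2^{-m}$. Under the intervention, the bias of $z_Y$ is $(-1)^\sigma2^{-\kappa}$. Hence $R(N,T)\ge2^{-\kappa-2}$ whenever $N\le2^{m-1}$.

For the upper bound, consider a district $D$ of the relevant set in $\mathcal G_T$. A set $F$ violating the hypothesis of Lemma 1 would either contain a treatment, giving a hedge, or be relevant, contradicting the maximality of $D$. Since $D$ is not recanting, (2) applies with $n=w(T+1)$. ∎

**Proof of Theorem 2(a).** Let $D$ be a district of $V^*$ containing an exposed vertex. It is finite, and by Condition 2 it is not recanting.

We first show that $D$ satisfies the hypothesis of Lemma 1 in $H_L$ for all large $L$. Suppose $F\supsetneq D$ violates it. By Condition 2, $F$ contains no treatment, so $F\subseteq V^*$. Some $u\in F\setminus D$ is then joined to $D$ by an extra edge, and $u$ lies in the first wave.

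Place a cut between the first wave and $D$. By Lemma 2, a directed path in $F$ from $u$ to $D$ passes through $\Gamma$. So $u$ is not exposed. The interior vertices of the trek from $u$ to $D$ are ancestors of $u$, and hence are relevant. One of them is joined to $D$ by a bidirected edge of $\mathcal G$, contradicting the maximality of $D$.

Up to shifts there are finitely many such districts. Indeed, those that avoid waves $-1$ and $0$ are finite districts of $\mathcal G^*$. By shift invariance, each $Q^\pi[D]$ is obtained by Lemma 1 from a bounded number of waves near $D$.

Let $V_0$ be the set of unexposed relevant vertices. It contains the parents of all its members. Order $V^*$ by placing $V_0$ first and then the exposed vertices in their usual order. For an exposed $v$ in district $D$, put

$$q_v=Q^\pi[D_{\le v}]\big/Q^\pi[D_{<v}].$$

Padded vertices contribute only constant factors and can be discarded. By (Q1) and (Q2),

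$$Q^\pi[V^*]=P(x_{V_0})\prod_{v\text{ exposed}}q_v .$$

Each $q_v$ is a probability kernel for $x_v$, and depends only on variables within a bounded number $m$ of waves of $v$. By (Q3) it is at least a constant $c$. It has a plug-in estimate $\hat q_v$, normalized to be a kernel, whose maximal error has expectation at most $CN^{-1/2}$.

Estimate $\theta$ by drawing $X_{V_0}$ from its empirical distribution and then generating the exposed variables from the $\hat q_v$.

To bound the error, fix $x_{V_0}$ and consider two runs of the true kernels that differ at a vertex in wave $t$. In each later stretch of $m+1$ waves, they can be coupled to agree throughout the stretch with probability at least $c^{w(m+1)}$. After that they can be kept equal. The influence of the vertex on $Y$ is therefore at most $C\rho^{|t|}$ for some $\rho<1$.

Replace the kernels by their estimates one at a time, starting with the earliest. The total expected change is at most

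$$C\sum_{t\le0}\rho^{|t|}N^{-1/2}=O(N^{-1/2}).$$

With the true kernels, using the empirical distribution of $X_{V_0}$ amounts to averaging a bounded function over subjects. This costs a further $O(N^{-1/2})$. ∎

**Proof of Theorem 2(b).** Let $g$ be an exposed vertex in an infinite district of $\mathcal G^*$. Fix a directed path from a treatment to $g$ with no other treatment on it.

The district is invariant under some time shift. So for every $m$ there is a connected $F\subseteq V^*$ containing $m$ shifts of $g$ whose shifted paths are disjoint. We may take $F$ and these paths to lie in the last $O(m)$ waves. Let $n=O(m)$ be the number of vertices in those waves.

Put $\eta=\sqrt{4K\alpha}\le1/4$, and give each variable three bits $s,x,z$.

- Copy $s$ along each path, from the treatment to the parent of the shift of $g$, with flip probability $\eta$ at each step. Call the parent's $s$-bit the *key*.
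- In model $\sigma$, let $x$ be a pad of bias $(-1)^\sigma/2$ on $F$. Each of the $m$ shifts of $g$ adds a private fair bit if its key is $1$.
- Let each relevant vertex in these waves, other than $Y$, choose a relevant child. Let $z_v$ be the sum of the $z$-bits of the vertices that chose $v$, of $x_v$ if $v\in F$, and of private noise that equals $1$ with probability $\eta$.

Each bit string has conditional probability at least $\eta\cdot\frac14\cdot\eta=K\alpha$ given the past, so (1) holds.

Without intervention the keys are independent and fair. The two observed distributions coincide unless all keys are $0$, so their distance is at most $2^{-m}$.

Give the values assigned to the first arrows of the paths the $s$-bit $0$. Under the intervention, all keys are $0$ with probability at least $(1-\eta)^n$. The bias of $z_Y$ then has sign $(-1)^\sigma$ and magnitude at least $\frac12(1-2\eta)^{2n}\ge\frac12e^{-8\eta n}$.

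Taking $m=\lceil\log_2(2N)\rceil$ gives $R(N)\ge cN^{-C\eta}$. ∎

**Proof of Corollary 4.** Assume Condition 1, and suppose there is a $\tau$-visible hedge in $H_L$ with $L-\tau$ large. Treatments have bidirected edges in $H_L$ only in the first wave. So all treatments in $F$ lie there, and all later vertices of $F$ are relevant.

A directed path in $F$ from such a treatment to $F'$ is exposed after its first vertex. It therefore avoids $\Gamma$ and ends in waves $\ge-\tau$. It must meet a cut placed between waves $-L$ and $-\tau$, contrary to Lemma 2. So no hedge persists.

Total effects have no recanting sets, which proves (a).

If the core is empty, a $\tau$-visible recanting set lies in waves $\ge-\tau$. For $L>\tau$ it uses no extra edge, so it lies in a recanting district of $V^*$. Conversely, every recanting district contains a finite recanting set, which persists. This proves (b). ∎
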